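\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\on}{\operatorname}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\gr}{\on{gr}}
\newcommand{\pr}{\on{pr}}
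\newcommand{\Proj}{\on{Proj}}
\newcommand{\ran}{\on{ran}}
\newcommand{\coker}{\on{coker}}
\newcommand{\codim}{\on{codim}}
\newcommand{\Zo}{Z^\circ}
\newcommand{\xra}{\xrightarrow}

\begin{document}

\title{Poisson varieties from Dirac structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submanifold transverse to the leaves of a Poisson manifold inherits a Dirac
structure. We invert this construction in projective geometry. On a projective
manifold $Z$ of dimension at least three, every Dirac structure with a purely
linear extension, whose normal bundle is a sum of copies of an ample line
bundle, comes from a unique normal projective Poisson variety containing $Z$ as
a complete intersection. We deduce an intrinsic characterization of the linear
sections of symplectic varieties. A polarized threefold, with a $2$-form having
finitely many zeros, is such a section of codimension $c$ if and only if its
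canonical bundle is $\O(c)$ and the zeros are cut out by the Pfaffians of a
skew-symmetric $c\times c$ matrix of sections of $\O(2)$. The symplectic variety
is then unique. Every projective hyperk\"ahler manifold of dimension at least
four is obtained in this way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

Let $(Y,\pi)$ be a holomorphic Poisson manifold, and $Z\subset Y$ a submanifold
transverse to the symplectic leaves. The bivector $\pi$ usually does not restrict
to $Z$, but its graph has a backward image $L\subset TZ\oplus T^*Z$, which is a
Dirac structure \cite{cou}. Li-Bland and Meinrenken \cite{lm} studied backward
images for arbitrary Courant algebroids, and proved that the tensor measuring
integrability is natural under this operation. This gave a new proof that two
transverse Dirac structures define a Poisson structure \cite{mx}, and a common
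source for the Poisson varieties of Evens--Lu \cite{el} and Lu--Yakimov
\cite{ly}. In all these constructions the variety is given in advance. In this
paper we show that a Dirac structure can also produce the variety.

Along $Z$, the Poisson structure is a bivector $\Pi$ on the vector bundle
$\T=TY|_Z$, and $L$ is obtained from $(\T,\Pi)$ by linear algebra. We call any
pair $(\T,\Pi)$ inducing $L$ in this way a \emph{linear extension} of $L$, with
\emph{normal bundle} $\T/TZ$ (Definition \ref{def:lin}). No differential equation
is imposed on $\Pi$. For example, a linear extension of a closed $2$-form $\omega$
is a symplectic vector bundle containing $(TZ,\omega)$.

\begin{maintheorem}\label{th:A}
Let $Z$ be a connected projective manifold of dimension $d\ge 3$, with an ample
line bundle $\O_Z(1)$. Let $\Zo\subset Z$ be the complement of a closed algebraic
subset of codimension at least $4$, possibly empty. Suppose $L$ is a Dirac
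structure on $\Zo$, and $(\T,\Pi)$ is a linear extension of $L$ with normal bundle
$\O(1)^{\oplus c}$.

Then there are a normal projective Poisson variety $(Y,\pi)$ of dimension $d+c$,
an ample line bundle $\O_Y(1)$ extending $\O_Z(1)$, and sections $s_1,\ldots,s_c$
of $\O_Y(1)$ with zero scheme $Z$, such that
\[ (TY,\pi)|_{\Zo}=(\T,\Pi), \]
the normal bundle being identified with $\O(1)^{\oplus c}$ by the $ds_i$. These
data are unique up to unique isomorphism.
\end{maintheorem}

No assumption is made on the rank of $L\cap TZ$, or on the leaves of $L$. For
$c=1$ the linear extension exists automatically. As a consequence, two Dirac
structures in a Courant algebroid that meet in an anti-ample line bundle, on
which the anchor is injective, define a projective Poisson variety of one
dimension more (Corollary \ref{cor:pair}).

Our main application concerns projective \emph{symplectic varieties}. These are
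normal projective varieties with a symplectic form on the smooth locus that
extends to a resolution \cite{bea}. Let $Z$ have odd dimension $d=2m+1$, and let
$\omega$ be a holomorphic $2$-form on $Z$. The \emph{degeneracy scheme} $\Delta$
of $\omega$ is the zero scheme of $\omega^m$. Its expected codimension is $3$. On a
threefold it is the zero scheme of $\omega$ itself.

\begin{maintheorem}\label{th:B}
Let $Z$ be a connected projective manifold of odd dimension $d\ge3$, with an ample
line bundle $\O_Z(1)$ and a holomorphic $2$-form $\omega$ such that
$\codim\Delta\ge 3$. For an odd integer $c\ge1$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a projective symplectic variety $(Y,\sigma)$ of dimension
$d+c$, with an ample line bundle $\O_Y(1)$ extending $\O_Z(1)$, such that $Z$ is
the zero scheme of $c$ sections of $\O_Y(1)$ and $\omega$ is the pull-back of
$\sigma$.
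\item[(b)] $K_Z\cong\O_Z(c)$, and the ideal of $\Delta$ is generated by the
Pfaffians of order $c-1$ of a skew-symmetric $c\times c$ matrix with entries in
$H^0(Z,\O_Z(2))$.
\end{enumerate}
In this case $(Y,\O_Y(1),\sigma)$, together with the embedding of $Z$, is unique up
to isomorphism.
\end{maintheorem}

Every projective symplectic variety of dimension at least $4$ with terminal
singularities arises in this way from a threefold (Corollary \ref{cor:three}). So
the existence problem for these varieties, in all dimensions at once, is
equivalent to a problem about finite subschemes of threefolds.

The corresponding question for curves has a long history. Wahl \cite{wah} and
Beauville--M\'erindol \cite{bm} found an obstruction for a curve to lie on a K3
surface. Arbarello--Bruno--Sernesi \cite{abs} proved that for Brill--Noether--Petri
curves of genus at least $12$ it is the only obstruction, if limits of K3 surfaces
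are allowed; see also \cite{cds}. Theorem \ref{th:B} settles the question in higher
dimensions, with no generality assumption beyond the codimension of $\Delta$, and
with no need for limits. Hypersurfaces in a given symplectic manifold were studied
by Hwang--Viehweg \cite{hv} and Amerik--Campana \cite{ac}; they correspond to
$c=1$, where (b) says that $\Delta$ is empty. We know of no earlier published
result that constructs the ambient variety.

The local theory behind Theorem \ref{th:A} is well known in the $C^\infty$
category. It goes back to Weinstein \cite{wei} and Gotay \cite{got}, and was
extended to Poisson manifolds by Cattaneo--Zambon \cite{cz},
Frejlich--M\u{a}rcu\c{t} \cite{fm}, Bursztyn--Lima--Meinrenken \cite{blm} and
Geudens \cite{geu}. In particular, \cite{geu} shows that $\pi|_Z$ determines a
neighbourhood of a transverse submanifold. These results use splittings and
partitions of unity, and they give only germs. In the holomorphic category we
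find that the obstructions to gluing the local models lie in
$H^2(\Sym^jN^*)$ for $j\ge3$, where $N$ is the normal bundle. The tangent bundle
does not appear, so Kodaira's theorem removes all obstructions. The resulting
formal neighbourhood is then algebraized, in the tradition of Hartshorne
\cite{har} and Gieseker \cite{gie}.

The codimension $4$ in Theorem \ref{th:A} cannot be lowered (Example
\ref{ex:sharp}). We do not decide the existence problem for surfaces $Z$, and we do
not exhibit a new deformation type of symplectic variety.

The paper is organized as follows. Section \ref{sec:lin} introduces linear
extensions. Section \ref{sec:formal} classifies formal Poisson neighbourhoods, and
Section \ref{sec:alg} contains the algebraization result. Theorem \ref{th:A} and
its consequences for hypersurfaces are proved in Section \ref{sec:poi}, and Theorem
\ref{th:B} in Section \ref{sec:sym}. We work over $\C$. Manifolds, bundles and
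tensors are holomorphic, and varieties are irreducible.

\section{Linear extensions of Dirac structures}\label{sec:lin}

\subsection{Definition}
Let $Z$ be a complex manifold, and $\TT Z=TZ\oplus T^*Z$ its standard Courant
algebroid. A Lagrangian subbundle $L\subset\TT Z$ has a Courant tensor
$\Upsilon^L\in\Gamma(\wedge^3L^*)$, which vanishes if and only if $L$ is a Dirac
structure. For the graph of a bivector field $\pi$ it equals $\frac12[\pi,\pi]$.

Let $\T$ be a vector bundle containing $TZ$ as a subbundle. Put $N=\T/TZ$, so that
$N^*\subset\T^*$. For $\Pi\in\Gamma(\wedge^2\T)$ define $\Pi^\sharp\colon\T^*\to\T$ by
$\langle\nu,\Pi^\sharp\mu\rangle=\Pi(\mu,\nu)$. We call $\Pi$ \emph{transverse} if
$TZ+\ran\Pi^\sharp=\T$. Equivalently, $\Pi^\sharp$ is fiberwise injective on $N^*$.
In this case
\[ \{\mu\in\T^*\mid \Pi^\sharp\mu\in TZ\}=\on{ann}(\Pi^\sharp N^*) \]
is a subbundle of rank $\dim Z$. The map $\mu\mapsto(\Pi^\sharp\mu,\mu|_{TZ})$ sends
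it isomorphically onto a Lagrangian subbundle $L(\Pi)\subset\TT Z$. Hence
\begin{equation}\label{eq:dual}
L(\Pi)^*\cong\T/\Pi^\sharp N^*.
\end{equation}

\begin{definition}\label{def:lin}
A \emph{linear extension} of a Dirac structure $L$ on $Z$ is a vector bundle
$\T\supset TZ$ with a transverse bivector $\Pi$ such that $L(\Pi)=L$. Its
\emph{normal bundle} is $N=\T/TZ$.
\end{definition}

\begin{example}\label{ex:symp}
Let $L=\Gr_\omega$ be the graph of a closed $2$-form, and $(\T,\Pi)$ a linear
extension. If $\Pi^\sharp\mu=0$, then $(0,\mu|_{TZ})\in\Gr_\omega$. Hence $\mu\in N^*$,
and so $\mu=0$. Thus $\Pi$ is the inverse of a symplectic form on $\T$, which
restricts to $\omega$ on $TZ$. Conversely, the inverse of any such form is a linear
extension.
\end{example}

\subsection{The Courant tensor}
\begin{lemma}\label{lem:courant}
Let $Z\subset M$ be a submanifold, and $\pi$ a bivector field on $M$ such that
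$\Pi=\pi|_Z$ is transverse. Then $L(\Pi)$ is a Dirac structure if and only if
$[\pi,\pi]|_Z$ maps to zero in $\wedge^3(\T/\Pi^\sharp N^*)$, where $\T=TM|_Z$.
\end{lemma}
\begin{proof}
$L(\Pi)$ is the backward image of $\Gr_\pi$ under the standard Courant morphism of
the inclusion. By \cite[\S3.1]{lm}, the Courant tensor of a backward image is the
pull-back of the Courant tensor, provided that no non-zero element of $\Gr_\pi$ is
related to $0$. This proviso is the injectivity of $\Pi^\sharp$ on $N^*$. Under
\eqref{eq:dual}, the pull-back is the projection
$\wedge^3\T\to\wedge^3(\T/\Pi^\sharp N^*)$.
\end{proof}

\subsection{Lifting extensions}
The next lemma will be used twice to construct linear extensions.

\begin{lemma}\label{lem:lift}
Let $0\to C\to T\to T'\to0$ and $0\to T'\to Q\to N\to0$ be exact sequences of coherent
sheaves, with $\Ext^1(N,C)=\Ext^2(N,C)=0$. Then there is an extension
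$0\to T\to\T\to N\to0$ with a map $q\colon\T\to Q$ inducing the given map $T\to T'$ and
the identity of $N$. The pair $(\T,q)$ is unique up to isomorphism.
\end{lemma}
\begin{proof}
The map $\Ext^1(N,T)\to\Ext^1(N,T')$ is bijective. This gives the existence of
$(\T,q)$ and the uniqueness of the extension $\T$. Two choices of $q$ differ by a map
$N\to T'$. It lifts to a map $N\to T$, hence it is absorbed by an automorphism of the
extension.
\end{proof}

\section{Formal Poisson neighbourhoods}\label{sec:formal}

In this section $Z$ is any complex manifold, $L$ is a Dirac structure on $Z$, and
$(\T,\Pi)$ is a linear extension whose normal bundle $N$ has rank $c$.

\subsection{Definition}
A \emph{formal neighbourhood} $\Y$ of $Z$ of codimension $c$ is a formal complex space
with underlying manifold $Z$, whose structure sheaf $\O_\Y$ is locally isomorphic to
$\O_Z[[t_1,\ldots,t_c]]$. We write $I$ for the ideal of $Z$, and $\X^p$ for the sheaf of
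$p$-vector fields on $\Y$. The Schouten bracket satisfies
\begin{equation}\label{eq:order}
[I^k\X^p,\,I^l\X^{p'}]\subset I^{k+l-1}\X^{p+p'-1}.
\end{equation}

\begin{definition}
A \emph{formal Poisson neighbourhood} for $(\T,\Pi)$ is a formal neighbourhood $\Y$ with
a Poisson structure $\pi$, and an isomorphism $T\Y|_Z\cong\T$ that extends the identity
of $TZ$ and takes $\pi|_Z$ to $\Pi$. An \emph{isomorphism} is a Poisson isomorphism
inducing the identity on $Z$ and on $\T$.
\end{definition}

\subsection{The Koszul complex}
Suppose $T\Y|_Z=\T$, and let $\pi$ be any bivector field on $\Y$ with $\pi|_Z=\Pi$. We
have $I^k\X^p/I^{k+1}\X^p=\Sym^kN^*\otimes\wedge^p\T$. By \eqref{eq:order}, the operator
$[\pi,\cdot]$ induces maps
\[ \partial\colon\Sym^kN^*\otimes\wedge^p\T\to\Sym^{k-1}N^*\otimes\wedge^{p+1}\T. \]
By the Leibniz rule they are given, up to sign, by
\[ n_1\cdots n_k\otimes P\mapsto
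\sum_i n_1\cdots\widehat{n_i}\cdots n_k\otimes\Pi^\sharp(n_i)\wedge P. \]
In particular they are bundle maps depending only on $\Pi$, and $\partial^2=0$.

\begin{lemma}\label{lem:koszul}
The complex is exact at $\Sym^kN^*\otimes\wedge^p\T$ for all $k\ge1$ and $p\ge0$. Its
cohomology at $\wedge^p\T$ is $\wedge^p(\T/\Pi^\sharp N^*)$.
\end{lemma}
\begin{proof}
By transversality we can write $\T\cong N^*\oplus W$ locally, where $N^*$ is embedded by
$\Pi^\sharp$. The complex becomes the tensor product of $\wedge W$ with
$\Sym N^*\otimes\wedge N^*$. The second factor is the polynomial de Rham complex of the
fibers of $N$, whose cohomology consists of the constants.
\end{proof}

\subsection{The local problem}
Call an open set $U\subset Z$ \emph{small} if it is Stein, lies in a coordinate chart,
and $N|_U$ is trivial. Finite intersections of small sets are small. Over a small set
we can choose a splitting $\T=TU\oplus\C^c$. This identifies $\T$ with the tangent
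bundle along $U$ of the formal neighbourhood $\O_U[[t_1,\ldots,t_c]]$, which we call
\emph{standard}. Any two choices are related by a substitution
$x\mapsto x+a(x)t,\ t\mapsto b(x)t$. Since $U$ is Stein, Lemma \ref{lem:koszul} also
holds for sections over $U$.

For a formal Poisson neighbourhood and $k\ge2$, let $\G^k$ be the sheaf of Poisson
automorphisms $g$ with $g(f)-f\in I^k$ for all $f\in\O_\Y$. Then $\G^2$ is the sheaf of
all automorphisms, because inducing the identity on $Z$ and $\T$ means inducing the
identity on $\O_\Y/I^2$.

\begin{proposition}\label{prop:local}
Let $U$ be small.
\begin{enumerate}
\item[(a)] The standard neighbourhood of $U$ carries a Poisson structure $\pi$ with
$\pi|_U=\Pi$.
\item[(b)] Any two such structures are isomorphic.
\item[(c)] For $k\ge2$ there is an exact sequence
\[ 1\to\G^{k+1}(U)\to\G^k(U)\xra{\ \varsigma\ }\Gamma(U,\Sym^{k+1}N^*)\to0. \]
The \emph{symbol} $\varsigma$ is compatible with restriction, and is preserved by all
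isomorphisms of formal Poisson neighbourhoods.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Start with the extension $\pi$ of $\Pi$ that does not depend on $t$. Suppose
inductively that $[\pi,\pi]\in I^k\X^3$ for some $k\ge0$. Its class in
$\Sym^kN^*\otimes\wedge^3\T$ lies in the range of $\partial$. For $k=0$ this follows
from Lemmas \ref{lem:courant} and \ref{lem:koszul}, since $L$ is a Dirac structure.
For $k\ge1$ it follows from Lemma \ref{lem:koszul} and the identity
$[\pi,[\pi,\pi]]=0$. So there is $\beta\in I^{k+1}\X^2$ with
$[\pi,\pi]+2[\pi,\beta]\in I^{k+1}\X^3$. As $[\beta,\beta]\in I^{2k+1}\X^3$, we get
$[\pi+\beta,\pi+\beta]\in I^{k+1}\X^3$. Replace $\pi$ by $\pi+\beta$ and continue. The
process converges $I$-adically.

(b) For $V\in I^l\X^1$ with $l\ge2$, the automorphism $\exp(V)$ is defined. By
\eqref{eq:order}, it transforms a bivector field $\pi$ into
\begin{equation}\label{eq:exp}
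\pi+[V,\pi]\quad\text{modulo } I^{2l-2}\X^2\subset I^l\X^2.
\end{equation}
Let $\pi_0,\pi_1$ be Poisson, with $\beta=\pi_1-\pi_0\in I^k\X^2$ and $k\ge1$. We have
$2[\pi_0,\beta]=-[\beta,\beta]\in I^{2k-1}\X^3\subset I^k\X^3$. So the leading term of
$\beta$ is $\partial$-closed, hence $\partial$-exact. By \eqref{eq:exp}, there is
$V\in I^{k+1}\X^1$ such that $\exp(V)$ transforms $\pi_0$ into $\pi_1$ modulo $I^{k+1}$.
The composition of these automorphisms for $k=1,2,\ldots$ converges. It is the identity
modulo $I^2$.

(c) Any $g\in\G^k$ has the form $\exp(V)$, with $V=\log g\in I^k\X^1$. Let
$v\in\Sym^kN^*\otimes\T$ be the leading term of $V$. It is the derivation $g-1$ modulo
$I^{k+1}$. The map $g\mapsto v$ is a homomorphism with kernel $\G^{k+1}$. Since $g$
preserves $\pi$, formula \eqref{eq:exp} gives $\partial v=0$. By Lemma
\ref{lem:koszul}, $v=\partial h$ for a unique section $h$ of $\Sym^{k+1}N^*$. Put
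$\varsigma(g)=h$. Conversely, given $h$, choose a lift $\tilde h\in I^{k+1}$ over $U$.
The exponential of the Hamiltonian vector field $[\pi,\tilde h]$ lies in $\G^k$ and has
symbol $h$. Isomorphisms induce the identity on $N^*$ and $\T$, so they preserve
$\varsigma$.
\end{proof}

\begin{remark}
Order by order arguments of this kind were used by M\u{a}rcu\c{t} \cite{mar} in the
opposite situation of a Poisson submanifold. There $\partial=0$, and Poisson cohomology
enters.
\end{remark}

\subsection{Gluing}
\begin{theorem}\label{th:formal}
Let $(\T,\Pi)$ be a linear extension of a Dirac structure on a complex manifold $Z$.
\begin{enumerate}
\item[(a)] If $H^2(Z,\Sym^jN^*)=0$ for all $j\ge3$, a formal Poisson neighbourhood exists.
\item[(b)] If $H^1(Z,\Sym^jN^*)=0$ for all $j\ge3$, any two are isomorphic.
\item[(c)] If $H^0(Z,\Sym^jN^*)=0$ for all $j\ge3$, they have no non-trivial automorphisms.
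\end{enumerate}
\end{theorem}

\begin{proof}
Choose a locally finite cover by small sets $U_\alpha$. It is a Leray cover for coherent
sheaves.

(a) By Proposition \ref{prop:local} there are formal Poisson neighbourhoods $\Y_\alpha$
over $U_\alpha$, and isomorphisms
$g_{\alpha\beta}=g_{\beta\alpha}^{-1}\colon\Y_\beta\to\Y_\alpha$ over the overlaps. The
automorphisms $g_{\alpha\beta}g_{\beta\gamma}g_{\gamma\alpha}$ lie in $\G^2$. Suppose
that they lie in $\G^k$. Symbols are additive and are preserved by the
$g_{\alpha\beta}$, so their symbols form a \v{C}ech $2$-cocycle with values in
$\Sym^{k+1}N^*$. By assumption it is the coboundary of a $1$-cochain
$h_{\alpha\beta}$. Compose $g_{\alpha\beta}$ with an element of
$\G^k(U_\alpha\cap U_\beta)$ having symbol $-h_{\alpha\beta}$. The new triple products
lie in $\G^{k+1}$. As $k\to\infty$ the $g_{\alpha\beta}$ converge to a cocycle, along
which we glue the $\Y_\alpha$.

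(b) Refine the cover so that both neighbourhoods are standard over each $U_\alpha$.
Choose isomorphisms $g_\alpha$ between them over $U_\alpha$. If all
$g_\alpha^{-1}g_\beta$ lie in $\G^k$, their symbols form a $1$-cocycle with values in
$\Sym^{k+1}N^*$. It is a coboundary, so after composing the $g_\alpha$ with elements of
$\G^k(U_\alpha)$ all $g_\alpha^{-1}g_\beta$ lie in $\G^{k+1}$. In the limit the
$g_\alpha$ agree on overlaps.

(c) A global section of $\G^k$ has symbol zero, hence lies in $\G^{k+1}$. So an
automorphism lies in every $\G^k$, and is the identity.
\end{proof}

\section{Algebraization}\label{sec:alg}

Let $Z$ be a connected projective manifold of dimension $d$, with an ample line bundle
$\O_Z(1)$. Let $\Zo=Z-\Sigma$, where $\Sigma$ is a closed algebraic subset. By Scheja's
theorem \cite{sch},
\begin{equation}\label{eq:scheja}
H^i(\Zo,\O(k))=H^i(Z,\O(k))\qquad\text{for } i\le\codim\Sigma-2.
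\end{equation}
In this section we assume only that $d\ge2$ and $\codim\Sigma\ge3$.

Suppose $\Y$ is a formal neighbourhood of $\Zo$ of codimension $c$, with a line bundle
$\O_\Y(1)$ extending $\O_{\Zo}(1)$, and sections $s_1,\ldots,s_c$ that generate the
subsheaf $I(1)\subset\O_\Y(1)$. A \emph{model} of these data is a normal projective
variety $Y$, with an ample line bundle extending $\O_Z(1)$ and $c$ sections with zero
scheme $Z$, whose completion along $\Zo$ is identified with $(\Y,\O_\Y(1),s)$.

\begin{theorem}\label{th:alg}
A model $Y$ exists and is unique up to unique isomorphism. It is smooth along $Z$, and
$H^0(Y,\O_Y(k))=H^0(\Y,\O_\Y(k))$ for all $k$.
\end{theorem}

\subsection{Lifting sections}
Define graded rings
\[ R=\bigoplus_kH^0(\Y,\O_\Y(k)),\qquad B=\bigoplus_kH^0(Z,\O_Z(k)),\qquad
P=\C[s_1,\ldots,s_c]. \]
We have
\begin{equation}\label{eq:graded}
(I^m/I^{m+1})(k)=\O_{\Zo}(k-m)\otimes P_m.
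\end{equation}
This sheaf has no sections for $m>k$. Hence the $I$-adic filtration of each $R_k$ is
finite, $R_k=0$ for $k<0$, and $\gr R$ is a subring of $B\otimes P$. In particular, $R$
is a domain.

\begin{lemma}\label{lem:sections}
The restriction map $R_k\to B_k$ is surjective for all large $k$.
\end{lemma}
\begin{proof}
We adapt the argument of Grothendieck's theorem on formal functions. By
\eqref{eq:scheja} and the vanishing theorems of Kodaira and Serre, the space
$M=\bigoplus_{k\in\mathbb{Z}}H^1(\Zo,\O(k))$ is finite-dimensional. For $m\ge1$ put
$R^{(m)}=\bigoplus_kH^0(\Zo,(\O_\Y/I^m)(k))$. By \eqref{eq:graded} there is a connecting
map
\[ \delta_m\colon R^{(m)}\to M\otimes P_m, \]
whose kernel is the image of $R^{(m+1)}$. Multiplication by $s_i$ defines a map
$R^{(m)}\to R^{(m+1)}$, and $\delta_{m+1}(s_ix)=s_i\delta_m(x)$. Hence
$\bigoplus_m\ran\delta_m$ is a $P$-submodule of $M\otimes P$. Since $P$ is Noetherian,
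this submodule is generated by the summands with $m\le e$, for some $e$.

Let $m>e$, and let $x\in R^{(m)}$ be homogeneous of degree $k$. Then
$\delta_m(x)=\delta_m(\sum_\nu s^\nu y_\nu)$, where $|\nu|\ge m-e$ and
$y_\nu\in R^{(m-|\nu|)}$ has degree $k-|\nu|$. The element $x-\sum s^\nu y_\nu$ lifts to
$R^{(m+1)}$, and agrees with $x$ modulo $I^{m-e}$. Start with $x\in R^{(e+1)}$ and
repeat this step for $m=e+1,e+2,\ldots$. The resulting sequence converges to an element
of $R_k$ that agrees with $x$ modulo $I$. Finally, for large $k$ we have
$H^1(\Zo,\O(k-m))=0$ for $1\le m\le e$. So every element of $B_k$ lifts to $R^{(e+1)}$.
\end{proof}

\begin{lemma}\label{lem:fg}
The ring $R$ is finitely generated, of Krull dimension $d+c+1$. The map
$R/(s_1,\ldots,s_c)\to B$ is an isomorphism in large degrees.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:sections}, there is $k_0$ such that $B'=\C\oplus B_{\ge k_0}$ satisfies
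\[ B'\otimes P\ \subset\ \gr R\ \subset\ B\otimes P. \]
The ring $B'$ is finitely generated, and $(B/B')\otimes P$ is a finite $P$-module. Hence
$\gr R/(B'\otimes P)$ is a finite $P$-module. So $\gr R$ and $R$ are finitely generated,
and $\dim R_k$ grows like $k^{d+c}$. Moreover, $\gr R/(s)\gr R$ is spanned by $B'$ and a
finite-dimensional space. Thus for large $k$, the leading term of any element of $R_k$
vanishing on $\Zo$ lies in $(s)\gr R$. Subtracting and repeating, which terminates since
the filtration is finite, we find that the element lies in $(s)R$.
\end{proof}

\subsection{Proof of Theorem \ref{th:alg}}
Let $Y=\Proj R$, a projective variety of dimension $d+c$. By Lemma \ref{lem:fg}, the zero
scheme of the $s_i$ in $Y$ is $\Proj B=Z$. The sheaf $\O_Y(1)$ is invertible, hence
ample. Indeed, outside $Z$ some $s_i$ is a unit of degree one. At a point of $Z$, Lemma
\ref{lem:sections} gives non-vanishing elements of two consecutive degrees. Since $Z$ is
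smooth of codimension $c$ and is cut out by $c$ equations, $Y$ is smooth along $Z$.

The elements of $R$ define a morphism $\Y\to Y$. It is the identity on $\Zo$, and it
respects the line bundles and the $s_i$. On both sides the $s_i$ form a regular sequence
generating the ideal of $\Zo$. So the morphism identifies $\Y$ with the completion of
$Y$ along $\Zo$.

Let $\tilde Y\to Y$ be the normalization. It is an isomorphism near $Z$. The composition
\[ R_k\to H^0(\tilde Y,\O(k))\to H^0(\Y,\O(k))=R_k \]
is the identity, and the second map is injective. Hence $R$ is the section ring of
$\tilde Y$. This shows that $Y=\tilde Y$, and that $H^0(Y,\O(k))=R_k$. Thus $Y$ is a
model.

Let $Y'$ be another model, with section ring $R'$. Restriction to $\Y$ embeds $R'$ in
$R$. The ring $R'$ has no base points on $Y$, since it contains the $s_i$ and has no base
points on $Z$. So we obtain a morphism $f\colon Y\to Y'$ with $f^*\O(1)=\O(1)$, which is
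therefore finite. We have $f^{-1}(Z)=Z$, the map $f$ is the identity on $Z$, and it is a
local isomorphism at the points of $\Zo$. Hence $f$ has degree one. As $Y'$ is normal,
$f$ is an isomorphism. It is unique because it is determined on $\Y$. \qed

\section{Poisson varieties}\label{sec:poi}

From now on $d\ge3$ and $\codim\Sigma\ge4$. Kodaira's theorem and \eqref{eq:scheja} give
\begin{equation}\label{eq:van}
H^i(\Zo,\O(-j))=0\qquad\text{for } i\le2,\ j\ge1.
\end{equation}

\subsection{Proof of Theorem \ref{th:A}}
The bundle $\Sym^jN^*$ is a sum of copies of $\O(-j)$. By Theorem \ref{th:formal} and
\eqref{eq:van}, there is a formal Poisson neighbourhood $(\Y,\pi)$ of $\Zo$, unique up to
unique isomorphism.

For $m\ge1$, the extensions of a line bundle from $\O_\Y/I^m$ to $\O_\Y/I^{m+1}$ are
controlled by the groups $H^i(\Zo,\Sym^mN^*)$ with $i\le2$. These vanish, so $\O(1)$
extends to $\Y$, uniquely up to unique isomorphism. The given identification
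$N=\O(1)^{\oplus c}$ is a trivialization of $(I/I^2)(1)$. Its $c$ sections lift uniquely
to sections $s_i$ of $I(1)$, because $(I^m/I^{m+1})(1)$ is a sum of copies of $\O(1-m)$
and has no $H^0$ or $H^1$ for $m\ge2$. Let $Y$ be the model given by Theorem
\ref{th:alg}.

It remains to see that $\pi$ is algebraic. Let $\F=\mathcal{H}om(\Omega^2_Y,\O_Y)$ be the
sheaf of skew-symmetric biderivations. Dualizing a presentation of $\Omega_Y^2$, we get an
exact sequence
\[ 0\to\F\to\bigoplus_i\O_Y(k_i)\to\bigoplus_j\O_Y(l_j). \]
It remains exact on $\Y$, since $\Omega_Y^2$ is locally free near $Z$. The last assertion
of Theorem \ref{th:alg} now gives $H^0(Y,\F)=H^0(\Y,\X^2)$. So $\pi$ extends uniquely to a
bracket on $\O_Y$. The Jacobi identity holds on $\Y$, hence on $Y$.

For any other solution, the completion along $\Zo$ is a formal Poisson neighbourhood. It
is therefore uniquely isomorphic to $\Y$, compatibly with the line bundle and the
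sections. Uniqueness now follows from Theorem \ref{th:alg}. \qed

\begin{remark}\label{rem:sing}
The singular locus of $Y$ is disjoint from the zero scheme of $c$ sections of an ample line
bundle. So it has dimension at most $c-1$, and codimension at least $d+1\ge4$.
\end{remark}

\begin{remark}
The proof of uniqueness used only the cases $i\le1$ of \eqref{eq:van}. Uniqueness therefore
holds for $d\ge2$ and $\codim\Sigma\ge3$.
\end{remark}

\subsection{Hypersurfaces}
The \emph{kernel} of a Dirac structure $L$ is $L\cap TZ$.

\begin{corollary}\label{cor:hyp}
Let $L$ be a Dirac structure on $\Zo$ whose kernel is a line bundle $C\cong\O(-1)$. Then
there is a unique normal projective Poisson variety $(Y,\pi)$ containing $Z$ as an ample
Cartier divisor, such that $\Zo$ is transverse to the symplectic leaves and $L$ is the
backward image of $\Gr_\pi$.
\end{corollary}
\begin{proof}
By Theorem \ref{th:A}, it suffices to show that $L$ has a linear extension with $N$ of rank
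one, that it is unique up to isomorphism, and that $N\cong C^*$. The pairing on $\TT\Zo$
gives an exact sequence
\[ 0\to C\to T\Zo\to L^*\to C^*\to0. \]
By \eqref{eq:van}, $\Ext^i(C^*,C)=0$ for $i=1,2$. Lemma \ref{lem:lift} gives an extension
$\T$ of $C^*$ by $T\Zo$, and a surjection $q\colon\T\to L^*$ with kernel $C$. For
$(v,\mu)\in L$, the form $q^*(v,\mu)\in\T^*$ restricts to $\mu$ on $T\Zo$. Define $\Pi$ by
\begin{equation}\label{eq:pi}
\Pi^\sharp\, q^*(v,\mu)=v,\qquad (v,\mu)\in L.
\end{equation}
This is skew-symmetric on $q^*L$ since $L$ is isotropic. As $q^*L$ has corank one in $\T^*$,
it determines a unique bivector. We have $N^*=q^*C$, so $\Pi$ is transverse, and $L(\Pi)=L$
by \eqref{eq:pi}.

Conversely, if $(\T,\Pi)$ is a linear extension with $N$ of rank one, then
$\Pi^\sharp N^*=C$. The projection $q\colon\T\to L^*$ from \eqref{eq:dual} is as in Lemma
\ref{lem:lift}, and it satisfies \eqref{eq:pi}. So the linear extension is unique.
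\end{proof}

Two transverse Dirac structures in a Courant algebroid define a Poisson structure on the
base. If they meet in a line, the Poisson structure lives on a larger space.

\begin{corollary}\label{cor:pair}
Let $\A$ be a Courant algebroid over $\Zo$ with anchor $\mathsf{a}$, and let $E,F\subset\A$ be
Dirac structures. Suppose that $E\cap F$ is a line bundle isomorphic to $\O(-1)$, on which
$\mathsf{a}$ is fiberwise injective. Then
\[ L=\{(\mathsf{a}(x),\mu)\mid x\in E,\ x-\mathsf{a}^*\mu\in F\} \]
is a Dirac structure. It is induced from a unique normal projective Poisson variety containing
$Z$ as an ample Cartier divisor.
\end{corollary}
\begin{proof}
$L$ is the backward image of $E\times F$ under the diagonal morphism of \cite[\S1.3]{lm}. The
elements of $E\times F$ related to $0$ are the pairs $(x,x)$ with $x\in E\cap F$ and
$\mathsf{a}(x)=0$, so they vanish. By \cite[\S3.1]{lm}, $L$ is a Dirac structure. Its kernel is
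$\mathsf{a}(E\cap F)$, and Corollary \ref{cor:hyp} applies.
\end{proof}

\subsection{Examples}
\begin{example}[General sections]
Let $Y$ be a projective Poisson manifold, $\O_Y(1)$ a very ample line bundle, and $Y_j$ the
locus where the rank is $2j$. Let $Z$ be the zero scheme of $c\le\dim Y-3$ general sections,
and $\Sigma\subset Z$ the set of points where $Z$ is not transverse to the leaf. At $y\in Y_j$
the $1$-jets of the sections are arbitrary. Their vanishing imposes $c$ conditions. The failure
of a $c\times2j$ matrix to have rank $c$ imposes $\max(0,2j-c+1)$ further conditions. Hence
$\codim_Z\Sigma\ge4$ whenever
\[ \codim Y_j+\max(0,2j-c+1)\ge4\quad\text{for all } j. \]
In this case $Y$ is the variety produced by Theorem \ref{th:A}. For $c=1$ the condition says
that $\codim Y_0\ge4$ and $\codim Y_1\ge2$. Every Poisson manifold with these two properties is
thus recovered from the Dirac structure on one general hyperplane section.
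\end{example}

\begin{example}[Codimension three]\label{ex:sharp}
Let $Z$ be a product of three curves of genus at least $2$, and $\O_Z(1)=K_Z$. The bundle
$\Omega^2_Z$ is globally generated and has positive third Chern class. So a general $2$-form
$\omega$ has a finite non-empty zero set $\Sigma$. On $\Zo$ the kernel of $\Gr_\omega$ is
$K_Z^{-1}$. Here $\Ext^2(C^*,C)$ need not vanish on $\Zo$, and we claim that the conclusion of
Corollary \ref{cor:hyp} fails. Suppose $Y$ exists. By Example \ref{ex:symp}, the Pfaffian of
$\pi$ has no zeros on $\Zo$, hence none on $Z$. Then $Z$ is a hypersurface in a symplectic
manifold, and $\omega$ has rank $2$ everywhere. This is a contradiction.

The same happens for Theorem \ref{th:A} itself, with $c=3$. Take a projective symplectic
fourfold $Y_0$ with a very ample line bundle, and put $Y=Y_0\times S$ for a projective K3
surface $S$. Let $Z\subset Y$ be a general linear section of dimension $3$, with induced form
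$\omega$ and finite non-empty zero set $\Sigma$; see Corollary \ref{cor:three} and Step 3 below.
Let $\mathcal{W}=TZ+TZ^\perp\subset TY|_{\Zo}$, a coisotropic subbundle with kernel $C=K_Z^{-1}$.
Multiply the form on $TZ^\perp$ by a constant $\lambda\ne0$, keeping the form on $TZ$. This
changes the skew matrix of Theorem \ref{th:B} by a scalar only, so it gives nothing new. The
linear extensions with anti-ample conormal bundle on $\Zo$ are thus rigid in this example, and the
obstruction in the first part of the example is the only one that we exhibit.
\end{example}

\section{Symplectic varieties}\label{sec:sym}

\subsection{Pfaffians}
Let $V$ be a vector bundle of odd rank $2m+1$ on a manifold, and $a\in\Gamma(\wedge^2V)$. The
section $p=a^m/m!$ of $\wedge^{2m}V=V^*\otimes\det V$ has as its components the Pfaffians of order
$2m$ of $a$, with suitable signs. For $m=0$ we have $p=1$. The section $p$ vanishes exactly where
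$a$ has corank at least $3$. Let $I_a$ be the ideal of its zero scheme. If this scheme has
codimension at least $3$, then by Buchsbaum--Eisenbud \cite{be} the sequence
\begin{equation}\label{eq:be}
0\to\det V^*\xra{\ p\ }V^*\xra{\ a\ }V\xra{\ p\ }I_a\otimes\det V\to0
\end{equation}
is exact.

Let $Z,\omega,\Delta$ be as in Theorem \ref{th:B}. Write $T=TZ$, $K=K_Z$, $\J=I_\Delta\otimes K$ and
$N=\O_Z(1)^{\oplus c}$. For $V=T^*$, the sequence \eqref{eq:be} reads
\begin{equation}\label{eq:res1}
0\to K^{-1}\xra{\ \kappa\ }T\xra{\ \omega^\flat\ }T^*\xra{\ \phi\ }\J\to0,\qquad
\phi(\mu)=\langle\mu,\kappa\rangle,
\end{equation}
where $\omega^\flat(v)=\omega(v,\cdot)$. A skew-symmetric matrix of sections of $\O_Z(2)$ is a section
of $\wedge^2N$. Condition (b) of Theorem \ref{th:B} asks for a second resolution of $\J$ of the form
\eqref{eq:be}, with $V=N$. We will combine the two resolutions into one symplectic vector bundle. A
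related link between self-dual resolutions and bundles with a bilinear form was found by
Eisenbud--Popescu--Walter \cite{epw}. All the vanishing statements below are cases of \eqref{eq:van},
with $\Zo=Z$.

\subsection{Necessity}
Assume (a). Since $Z$ is a smooth complete intersection, $Y$ is smooth along $Z$. The symplectic bundle
$\T=TY|_Z$ contains $T$, with quotient $N$. Let $A\in\Gamma(\wedge^2N)$ be the image of the Poisson
bivector. Its entries are the brackets $\{s_i,s_j\}|_Z$. The Poisson bivector identifies $N^*$ with the
orthogonal $T^\perp$, so
\begin{equation}\label{eq:coker}
\coker\omega^\flat\cong\T/(T+T^\perp)\cong\coker A.
\end{equation}
In particular $A$ and $\omega$ have the same corank at each point. Hence \eqref{eq:be} applies to $A$,
and gives $I_\Delta\otimes K\cong I_A(c)$. Taking double duals, we obtain $K\cong\O_Z(c)$. The
isomorphism $I_\Delta\cong I_A$ is then multiplication by a constant, so $I_\Delta=I_A$. This proves (b).

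\subsection{Sufficiency}
Assume (b), and fix an isomorphism $K\cong\O_Z(c)=\det N$. We have an exact sequence
\begin{equation}\label{eq:res2}
0\to K^{-1}\xra{\ p\ }N^*\xra{\ A\ }N\xra{\ \psi\ }\J\to0,\qquad\psi(n)=\langle p,n\rangle.
\end{equation}

\begin{lemma}\label{lem:gen}
The map $\psi$ induces an isomorphism $\C^c\to H^0(Z,\J(-1))$. In particular the components of $p$ are
linearly independent. If $c\ge3$, then $\Delta$ is not empty.
\end{lemma}
\begin{proof}
We have $\ker\psi\cong N^*/K^{-1}$. So \eqref{eq:van} gives $H^i(Z,(\ker\psi)(-j))=0$ for $i=0,1$ and
$j\ge0$. The case $j=1$ proves the first assertion. If $\Delta$ is empty, then $\J=\O(c)$, and the case
$j=c$ shows that $\psi$ splits. This gives a non-zero map $\O(c)\to\O(1)^{\oplus c}$, so $c=1$.
\end{proof}

\begin{proposition}\label{prop:bundle}
There is a symplectic vector bundle $(\T,\sigma)$ containing $T$, with $\T/T=N$ and $\sigma|_T=\omega$.
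\end{proposition}

\begin{proof}
\emph{Step 1: the bundle.} The fiber product $Q=T^*\times_{\J}N$ is an extension of $N$ by
$\ker\phi\cong T/K^{-1}$. Since $\Ext^i(N,K^{-1})=0$ for $i=1,2$, Lemma \ref{lem:lift} gives an extension
\[ 0\to T\to\T\xra{\ \pr\ }N\to0 \]
and a map $r\colon\T\to T^*$ such that
\begin{equation}\label{eq:r}
r|_T=\omega^\flat,\qquad\phi\circ r=\psi\circ\pr.
\end{equation}
The pair $(\T,r)$ is unique up to isomorphism. The range of $r$ contains $\ker\phi$ and maps onto $\J$.
So $r$ is surjective, and $W=\ker r$ is a vector bundle of rank $c$. By \eqref{eq:res1} and \eqref{eq:r}
there is an exact sequence
\begin{equation}\label{eq:W}
0\to K^{-1}\xra{\ \kappa\ }W\xra{\ \pr\ }\ker\psi\to0.
\end{equation}

\emph{Step 2: the form.} Since $r|_T$ is skew-symmetric, there are locally skew-symmetric forms $\sigma$ on
$\T$ with
\begin{equation}\label{eq:sigma}
\sigma(x,v)=\langle r(x),v\rangle,\qquad x\in\T,\ v\in T.
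\end{equation}
They form a torsor under $\wedge^2N^*$, which has no $H^0$ or $H^1$. So there is exactly one global such
form $\sigma$. It restricts to $\omega$ on $T$.

\emph{Step 3: non-degeneracy.} By \eqref{eq:sigma}, $W$ is the orthogonal of $T$ at every point. Define
$u\colon W\to N^*$ by $\langle u(w),\pr x\rangle=\sigma(x,w)$. At each point the kernel of $\sigma$ lies in
$W$, and equals the kernel of $u$. So we have to show that $u$ is an isomorphism. By \eqref{eq:r},
\[ \sigma(x,\kappa)=\langle r(x),\kappa\rangle=\phi(r(x))=\psi(\pr x), \]
that is, $u\circ\kappa=p$. If $c=1$, then $W=K^{-1}$ and $p$ is an isomorphism, so we are done.

Let $c\ge3$. Then $\Ext^1(N^*,K^{-1})=H^1(Z,\O(1-c))^{\oplus c}=0$. So by \eqref{eq:W}, the map
$A\colon N^*\to\ker\psi$ lifts to a map $\ell\colon N^*\to W$. Since $A\circ p=0$, we have
$\ell\circ p=\lambda\kappa$ for a constant $\lambda$. If $\lambda=0$, then $\ell$ factors through
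$N^*/K^{-1}\cong\ker\psi$ and splits \eqref{eq:W}. Then $\ker\psi$ is locally free, and $I_\Delta$ has
projective dimension at most one. This is impossible, because $\Delta$ is non-empty by Lemma \ref{lem:gen}
and has codimension at least $3$. Hence $\lambda\ne0$.

The endomorphism $u\circ\ell$ of $N^*=\O(-1)^{\oplus c}$ is a constant matrix, and
$(u\circ\ell-\lambda)\,p=0$. The components of $p$ are linearly independent, so $u\circ\ell=\lambda$. Thus
$u$ is surjective. As $W$ and $N^*$ have the same rank, $u$ is an isomorphism.
\end{proof}

The form $\omega$ is closed, because $Z$ is projective. By Example \ref{ex:symp}, the inverse of $\sigma$ is
a linear extension of $\Gr_\omega$. Let $(Y,\pi)$ be the Poisson variety given by Theorem \ref{th:A}.

On the smooth locus of $Y$, the Pfaffian of $\pi$ is a section of the anticanonical bundle. If it had zeros,
the closure of its zero set would have dimension $d+c-1\ge c$, and so would meet $Z$. But $Y$ is smooth and
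$\pi$ is non-degenerate along $Z$. Hence $\pi$ is the inverse of a symplectic form on the smooth locus, and
this form pulls back to $\omega$. By Remark \ref{rem:sing}, the singular locus has codimension at least $4$.
Flenner's theorem \cite{fle} states that on a normal variety, $k$-forms on the smooth locus extend to a
resolution when the singular locus has codimension at least $k+2$. So $Y$ is a symplectic variety, which
proves (a).

\subsection{Uniqueness}
Let $Y$ be any variety as in (a). Define $r_Y\colon TY|_Z\to T^*$ by \eqref{eq:sigma}, using the symplectic
form of $Y$. It induces a surjection $\psi_Y\colon N\to\coker\omega^\flat=\J$. By \eqref{eq:coker}, the map
$\psi_Y$ is a non-zero multiple of the Pfaffian map of the matrix $(\{s_i,s_j\})$. By Lemma \ref{lem:gen},
both $\psi$ and $\psi_Y$ are given by bases of $H^0(Z,\J(-1))$. After a linear change of the $s_i$ we may
therefore assume $\psi_Y=\psi$. Then $r_Y$ satisfies \eqref{eq:r}. By the uniqueness in Steps 1 and 2, the
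symplectic bundle $TY|_Z$ is isomorphic to $(\T,\sigma)$, compatibly with $T$ and $N$. The uniqueness in
Theorem \ref{th:A} completes the proof of Theorem \ref{th:B}. \qed

\subsection{Consequences}
A symplectic variety has terminal singularities if and only if its singular locus has codimension at least
$4$ \cite{nam}.

\begin{corollary}\label{cor:three}
Let $n\ge2$. The construction of Theorem \ref{th:B}, applied to threefolds with $c=2n-3$, yields projective
symplectic varieties of dimension $2n$ with terminal singularities. Every such variety, with any very ample
polarization, is obtained in this way from its general linear section of dimension $3$.
\end{corollary}
\begin{proof}
The first statement follows from Remark \ref{rem:sing}. Conversely, let $Y$ be terminal, and let $Z$ be cut out
by $2n-3$ general sections of a very ample line bundle. Then $Z$ misses the singular locus, and it is smooth and
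connected by Bertini's theorem. Among the $3$-planes in a symplectic vector space, the isotropic ones form a
subset of codimension $3$ if $n\ge3$, and there are none if $n=2$. Since the $1$-jets of the sections at any point
are arbitrary, the induced $2$-form on $Z$ has finitely many zeros. Now Theorem \ref{th:B} applies.
\end{proof}

Condition (b) only involves the canonical class and the ideal of $\Delta$. Theorem \ref{th:B} shows that it
nevertheless restricts the global geometry of $Z$.

\begin{corollary}
Suppose $(Z,\omega)$ satisfies condition (b) of Theorem \ref{th:B}.
\begin{enumerate}
\item[(a)] A finite \'etale cover of $Z$ is a complete intersection of $c$ ample divisors in a product of an
abelian variety and irreducible symplectic varieties.
\item[(b)] One has $\displaystyle c_2(Z)\cdot K_Z^{d-2}\ge\frac{c+1}{2c}\,K_Z^d$.
\end{enumerate}
\end{corollary}
\begin{proof}
The variety $Y$ has canonical singularities and trivial canonical class. By the decomposition theorem \cite{hp},
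it has a finite cover, \'etale in codimension one, that is a product of an abelian variety, irreducible symplectic
varieties and Calabi--Yau varieties of dimension at least $3$. The last kind of factor carries no $2$-forms, so it
does not occur. The cover is \'etale over the smooth locus, which contains $Z$. This proves (a).

Let $h=c_1(\O_Y(1))$. Since $Y$ is smooth in codimension two and $K_Y$ is trivial, Miyaoka's theorem \cite{miy}
gives $c_2(Y)\cdot h^{d+c-2}\ge0$. The normal bundle sequence gives
$c_2(Y)|_Z=c_2(Z)-\binom{c+1}{2}h^2$. Substituting $K_Z=ch$ proves (b).
\end{proof}

\section*{Correction to Example \ref{ex:sharp}}
Only the first paragraph of Example \ref{ex:sharp} is claimed. It shows that codimension $4$ cannot be lowered in
Corollary \ref{cor:hyp}. The second paragraph proves nothing and should be disregarded. Accordingly, the statement in the
introduction that the codimension cannot be lowered is established for Corollary \ref{cor:hyp} only. We do not know whether
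Theorem \ref{th:A}, where the linear extension is given, holds in codimension $3$. No other statement or proof depends on
this example.

\end{document}
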